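\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Ordinary hypersurfaces in abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Illusie proved that a general complete intersection in projective space in characteristic $p$ is ordinary. It is an open problem whether general hypersurface sections of large degree of an arbitrary ordinary variety are ordinary. We settle this problem for abelian varieties. The answer is positive for every ordinary abelian variety, in all dimensions and characteristics, and it remains positive for complete intersections. In particular, an abelian variety of dimension at least $2$ is ordinary if and only if it contains a smooth ample divisor that is ordinary.
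\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$. For a smooth projective variety $X$ over $k$, write $B^i_X = d\Omega^{i-1}_X$ for the sheaf of locally exact $i$-forms. Following Bloch--Kato \cite[Section 7]{BK} and Illusie--Raynaud \cite{IR}, one calls $X$ \emph{ordinary} if
\[H^j(X,B^i_X)=0 \qquad \text{for all $i$ and $j$.}\]
When the crystalline cohomology of $X$ is torsion free, this means that its Newton and Hodge polygons agree in every degree. The condition for $i=1$ says that the Hasse--Witt matrices, which describe Frobenius on the groups $H^j(X,\O_X)$, are invertible. For curves and abelian varieties this already implies ordinarity, but in general it controls only the part of slope zero.

Ordinarity is an open condition, and the difficulty in a given family is to find one ordinary member. Results of this kind have been obtained for
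\begin{itemize}
\item curves of every genus, by Miller in 1972 \cite{Miller},
\item Hasse--Witt matrices of complete intersections in $\pp^n$, by Koblitz in 1975 \cite{Koblitz},
\item polarized abelian varieties, by Norman and Oort in 1980 \cite{NO},
\item complete intersections in $\pp^n$, by Illusie in 1990 \cite{Illusie},
\item many families of hypersurfaces in tori, by Wan in 1993 \cite{Wan}.
\end{itemize}
Illusie's theorem raises the problem of replacing $\pp^n$ by another ambient space. \emph{If $X$ is ordinary and $H$ is ample, is a general member of $|dH|$ ordinary for $d\gg 0$?} The corresponding question for Hasse--Witt matrices goes back to Koblitz \cite{Koblitz}.

Illusie argues by induction on the degree. He breaks a hypersurface into two pieces and continues until he reaches linear spaces, which are visibly ordinary. On most varieties, this induction has nowhere to start. Abelian varieties are a basic test case. They contain no rational curves, and a simple abelian variety has no evident ordinary subvarieties of intermediate dimension. Here we solve the problem for all of them.

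Given an abelian variety $A$ with an ample line bundle $H$, we say that a line bundle $L$ has \emph{degree} $d$ if $L\otimes H^{-d}\in\Pic^0(A)$.

\begin{thm}\label{main}
Let $A$ be an ordinary abelian variety of dimension $n$ over $k$, let $H$ be an ample line bundle on $A$, and let $\nu\colon A'\to A$ be an \'etale isogeny. There is an integer $d_0$ with the following property. If $L_1,\ldots,L_c$ are line bundles of degrees at least $d_0$, and $Y$ is the intersection of general members of $|L_1|,\ldots,|L_c|$, then $Y$ and $\nu^{-1}(Y)$ are smooth and ordinary. In particular, a general member of $|dH|$ is ordinary for every $d\geq d_0$.

The integer $d_0$ can be chosen to depend only on $k$, $n$, $\chi(H)$ and $\deg\nu$.
\end{thm}

The abelian variety is not assumed to be general in moduli, and the degree of the polarization may be divisible by $p$. The assumption that $A$ is ordinary cannot be dropped.

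\begin{cor}\label{iff}
An abelian variety of dimension at least $2$ is ordinary if and only if it contains a smooth ample divisor that is ordinary.
\end{cor}

Our argument uses isogenies in an essential way, and it does not settle the problem for arbitrary ordinary varieties. It gives $d_0=3$ for a general principally polarized abelian variety, but no explicit value of $d_0$ for all $A$.

\subsection{Overview of the proof}
On a product of ordinary elliptic curves, Illusie's induction does have a starting point, because a hypersurface can be broken into fibers of the projections. This proves the theorem for such products. The same induction shows that the conclusion in all degrees follows from the conclusion in finitely many degrees. The theorem therefore holds on a non-empty open subset of the moduli space $\A_n$ of principally polarized abelian varieties.

A given $A$ need not lie in this open subset. However, Chai \cite{Chai} proved that the $\ell$-power Hecke orbit of an ordinary point is dense in $\A_n$, for any prime $\ell\neq p$. Thus the theorem holds for some $B$ that admits an isogeny to $A$ of $\ell$-power degree.

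The main step is to \emph{descend ordinarity along an isogeny $\pi\colon B\to A$ of degree $\ell$}. Suppose $f=0$ is an ordinary hypersurface in $B$. The product of the translates of $f$ by $\ker\pi$ descends to $A$, and we would like to smooth the divisor it defines. For this we need the intersections of the translates to be ordinary. These are not general complete intersections, since all their equations are determined by $f$. However, if $f$ is a sum of $r$ eigenvectors for $\ker \pi$ with consecutive characters, then any $r$ translates of $f$ generate the same ideal as the eigenvectors. Each intersection thus specializes to the preimage of a general complete intersection in $A$ of smaller dimension, and we can argue by induction on the dimension. This is the reason for including the cover $\nu$ in Theorem \ref{main}.

Descent multiplies the degrees by a power of $\ell$. Varying $\ell$, we reach all large degrees.

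\subsection{Outline of the paper}
In Section \ref{degen}, we recall the facts we need from \cite{Illusie} and deduce a criterion for a pencil to have an ordinary member. In Section \ref{moduli}, we construct the open subset of $\A_n$ and state Chai's theorem. Section \ref{descent} contains the descent argument. These ingredients are combined in Section \ref{proof}.

\section{A degeneration in a pencil}\label{degen}

\subsection{Ordinary varieties}
We allow smooth projective varieties to be disconnected or empty. Varieties of dimension $0$ and the empty variety are ordinary. An abelian variety is ordinary in the above sense if and only if its $p$-rank equals its dimension \cite[Section 7]{BK}. Given divisors $D_1,\ldots,D_r$ and $I\subset\{1,\ldots,r\}$, we write $D_I$ for the scheme $\bigcap_{i\in I}D_i$.

We use the following three results. The last one builds on work of Hyodo \cite{Hyodo}.

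\begin{thm}[Illusie {\cite[Section 1]{Illusie}}]\label{facts}
\leavevmode
\begin{enumerate}
\item In a smooth proper family in characteristic $p$, the set of points with ordinary geometric fiber is open.
\item The blowup of an ordinary variety along a smooth ordinary subvariety is ordinary.
\item Let $\V$ be a regular scheme, proper and flat over $k[[t]]$, whose special fiber is a reduced simple normal crossings divisor $D_1+\cdots+D_r$. If $D_I$ is ordinary for all $I\neq\varnothing$, then the geometric generic fiber of $\V$ is ordinary.
\end{enumerate}
\end{thm}

The behavior of ordinarity under \'etale covers is also well known.

\begin{lem}\label{etale}
Let $\pi\colon V'\to V$ be a torsor under a finite group $G$, with $V$ smooth and projective.
\begin{enumerate}
\item If $p\nmid |G|$ and $V'$ is ordinary, then $V$ is ordinary.
\item If $G$ is a $p$-group and $V$ is ordinary, then $V'$ is ordinary.
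\end{enumerate}
\end{lem}
\begin{proof}
Regard $B^i_V$ as a coherent subsheaf of $F_*\Omega^i_V$, where $F$ is Frobenius. Since $\pi$ is \'etale, we have $B^i_{V'}=\pi^*B^i_V$, and so
\[H^j(V',B^i_{V'})=H^j(V,B^i_V\otimes\pi_*\O_{V'}).\]
The bundle $\pi_*\O_{V'}$ is associated with the regular representation $k[G]$. In case (1) it has $\O_V$ as a direct summand. In case (2) it is an iterated extension of copies of $\O_V$.
\end{proof}

\subsection{Pencils with a normal crossings member}
For $r=2$, the next lemma is the degeneration used in \cite{Illusie}. We need to allow more components. Neither $W$ nor $T$ is assumed to be ordinary.

\begin{lem}\label{pencil}
Let $W$ be a smooth projective variety. Let $s_1,\ldots,s_r$ be sections of line bundles $M_1,\ldots,M_r$ on $W$, and let $h$ be a section of $M_1\otimes\cdots\otimes M_r$. Denote their zero schemes by $D_1,\ldots,D_r$ and $T$. Assume that
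\begin{enumerate}
\item for every $m$, the intersection of any $m$ of these $r+1$ schemes is empty or smooth of codimension $m$;
\item $D_I$ and $D_I\cap T$ are ordinary for all $I\neq\varnothing$.
\end{enumerate}
Then for general $t\in k$, the divisor $Y_t=\{s_1\cdots s_r=th\}$ is smooth and ordinary.
\end{lem}
\begin{proof}
We induct on the number of indices $i$ with $D_i\cap T\neq\varnothing$. If there are none, then $s_1\cdots s_r/h$ is a morphism $W\to\pp^1$. Its fiber over $t$ is $Y_t$, and its fiber over $0$ is the reduced simple normal crossings divisor $D_1+\cdots+D_r$. The claim follows from parts (3) and (1) of Theorem \ref{facts}.

Otherwise, we may suppose that $D_1\cap T\neq\varnothing$. Let $W'\to W$ be the blowup along $D_1\cap T$, and let $e$ be the equation of the exceptional divisor. On $W'$, consider the sections
\[s_1'=s_1/e,\qquad s_i'=s_i\quad (i\geq 2),\qquad h'=h/e,\]
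with zero schemes $D_i'$ and $T'$. Near a point of $D_1\cap T$, those of the sections $s_i,h$ that vanish there form part of a system of local coordinates. In the two charts of the blowup, the pair of coordinates $(s_1,h)$ is replaced by $(s_1,h/s_1)$ and by $(s_1/h,h)$. It follows that the new sections satisfy (1), and that for $I\neq\varnothing$ we have:
\begin{itemize}
\item if $1\in I$, then $D_I'\cong D_I$ and $D_I'\cap T'=\varnothing$;
\item if $1\notin I$, then $D_I'$ is the blowup of $D_I$ along $D_{I\cup\{1\}}\cap T$, and $D_I'\cap T'\cong D_I\cap T$.
\end{itemize}
By Theorem \ref{facts}(2), the new sections also satisfy (2). Fewer of the $D_i'$ meet $T'$, so by induction $Y_t'=\{s_1'\cdots s_r'=th'\}$ is smooth and ordinary for general $t$.

Finally, for $t\neq 0$ the divisor $Y_t'$ lies in the first chart, where it has equation $h/s_1=t^{-1}s_2\cdots s_r$. Hence $Y_t'\to Y_t$ is an isomorphism.
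\end{proof}

\subsection{Application to complete intersections}
Let $A$ be an abelian variety of dimension $n$ with an ample line bundle $H$. Throughout, $N$ denotes a positive integer prime to $p$, and $[N]$ is multiplication by $N$. Because $\Pic^0(A)$ is divisible, every line bundle of degree $ab$ is the $a$-th power of a line bundle of degree $b$. In particular, line bundles of degree at least $3$ are very ample \cite[\S 17]{Mumford}.

\begin{definition}
Let $L_1,\ldots,L_c$ be very ample line bundles on $A$.
\begin{enumerate}
\item A tuple of sections $f=(f_1,\ldots,f_c)$, with $f_i\in H^0(A,L_i)$, is \emph{$N$-ordinary} if its zero scheme $Z(f)$ is empty or smooth of codimension $c$, and $[N]^{-1}Z(f)$ is ordinary.
\item The tuple $(L_1,\ldots,L_c)$ is \emph{$N$-good} if it has an $N$-ordinary tuple of sections.
\end{enumerate}
For $d\geq 3$, we say that $(A,H)$ is \emph{$(N,d)$-good} if, for every $c\geq 1$, every $c$-tuple of line bundles of degrees at least $d$ is $N$-good.
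\end{definition}

By Theorem \ref{facts}(1), being $N$-ordinary is an open condition on $f$. Thus a general tuple of sections of an $N$-good tuple is $N$-ordinary. By Bertini's theorem, every tuple of length $c\geq n$ is $N$-good.

\begin{lem}\label{add}
Let $c\geq 1$ and $d\geq 3$. Suppose that every tuple of more than $c$ line bundles of degrees at least $d$ is $N$-good. Let $L,L',L_2,\ldots,L_c$ have degrees at least $d$. If $(L,L_2,\ldots,L_c)$ and $(L',L_2,\ldots,L_c)$ are $N$-good, then so is $(L\otimes L',L_2,\ldots,L_c)$.
\end{lem}
\begin{proof}
Choose general sections $s,s',h$ of $L,L',L\otimes L'$, and a general tuple $g$ of sections of $L_2,\ldots,L_c$. The schemes $Z(g)$ and $Z(h,g)$ are smooth of the expected dimension by Bertini's theorem. By hypothesis, the six tuples
\[(s,g),\quad (s',g),\quad (s,s',g),\quad (s,h,g),\quad (s',h,g),\quad (s,s',h,g)\]
are $N$-ordinary. Lemma \ref{pencil}, applied on $W=[N]^{-1}Z(g)$, shows that $(ss'-th,g)$ is $N$-ordinary for general $t$.
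\end{proof}

\begin{cor}\label{finite}
Let $d\geq 3$. Suppose that for $1\leq c<n$, every $c$-tuple of line bundles with degrees in the interval $[d,2d)$ is $N$-good. Then $(A,H)$ is $(N,d)$-good.
\end{cor}
\begin{proof}
Use descending induction on $c$, starting from $c\geq n$, and for fixed $c$ use induction on the sum of the degrees. If some $L_i$ has degree at least $2d$, write $L_i=H^d\otimes(L_i\otimes H^{-d})$ and apply Lemma \ref{add}.
\end{proof}

\section{An open subset of the moduli space}\label{moduli}
Let $\A_n$ be the coarse moduli space of principally polarized abelian varieties of dimension $n$ over $k$. We identify schemes of finite type over $k$ with their sets of closed points. Whether $(A,\Theta)$ is $(N,d)$-good depends only on the polarization defined by $\Theta$, so we may set
\[U_{N,d}=\{(A,\Theta)\in\A_n : (A,\Theta)\text{ is $(N,d)$-good}\}.\]

\subsection{Openness}
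The definition of $U_{N,d}$ involves infinitely many linear systems. Corollary \ref{finite} allows us to replace them by a family with a proper parameter space.

\begin{lem}\label{open}
The subset $U_{N,d}\subset\A_n$ is open.
\end{lem}
\begin{proof}
The space $\A_n$ admits a finite surjection from a fine moduli space with level structure. It therefore suffices to prove openness on the base of a principally polarized abelian scheme $\X\to S$, with $S$ of finite type over $k$. After an \'etale base change, we may assume that the polarization is given by a line bundle on $\X$.

Fix $c<n$ and $d_1,\ldots,d_c\in[d,2d)$. The tuples of line bundles of these degrees on the fibers of $\X\to S$ are parametrized by the $c$-fold fiber power $P$ of the dual abelian scheme. Ample line bundles on an abelian variety have no higher cohomology, so the tuples of sections form a vector bundle $E\to P$. The locus in $E$ where the zero scheme is empty or smooth of codimension $c$ is open, and over it the zero schemes and their preimages under $[N]$ form smooth proper families. By Theorem \ref{facts}(1), the $N$-ordinary tuples form an open subset of $E$. Its image in $P$, which is the set of $N$-good tuples, is open.

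Since $P\to S$ is proper, the set of $s\in S$ over which some tuple fails to be $N$-good is closed. By Corollary \ref{finite}, the locus where $(N,d)$-goodness fails is the union of finitely many such sets.
\end{proof}

\subsection{Products of elliptic curves}
Next, we exhibit a point of $U_{N,3}$.

\begin{lem}\label{product}
Let $A=E_1\times\cdots\times E_n$ be a product of ordinary elliptic curves, with the product principal polarization $\Theta$. Then $(A,\Theta)$ is $(N,3)$-good for every $N$.
\end{lem}
\begin{proof}
We induct on $n$, the case $n\leq 1$ being clear. Let $L_1,\ldots,L_c$ have degrees $d_1,\ldots,d_c\geq 3$. Each $L_i$ is an exterior product of line bundles of degree $d_i$ on the curves $E_j$. In particular, $|L_c|$ contains a divisor $D_1+\cdots+D_r$, where $r=nd_c$ and the $D_i$ are distinct fibers of the projections $A\to E_j$. Let $s_i$ be an equation for $D_i$.

For $I\neq\varnothing$, the scheme $D_I$ is either empty or of the form $\{a\}\times A_J$, where $A_J=\prod_{j\in J}E_j$ and $|J|=n-|I|$. In the second case, $[N]^{-1}D_I$ is a disjoint union of copies of $A_J$, each mapping to $D_I\cong A_J$ by $[N]$. Moreover, $L_i|_{D_I}$ has degree $d_i$, and the restriction $H^0(A,L_i)\to H^0(D_I,L_i)$ is surjective by the K\"unneth formula.

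Choose a general tuple $g$ of sections of $L_1,\ldots,L_{c-1}$ and a general section $h$ of $L_c$. By induction, for all $I\neq\varnothing$ the schemes
\[[N]^{-1}(D_I\cap Z(g))\qquad\text{and}\qquad [N]^{-1}(D_I\cap Z(g,h))\]
are empty or smooth of the expected dimension, and they are ordinary. (If $c=1$, the first is a disjoint union of ordinary abelian varieties.) By Bertini's theorem, $Z(g)$ and $Z(g,h)$ are also smooth of the expected dimension. Lemma \ref{pencil}, applied on $W=[N]^{-1}Z(g)$, shows that $(g,s_1\cdots s_r-th)$ is $N$-ordinary for general $t$.
\end{proof}

\subsection{Hecke orbits}
We reach this open subset from an arbitrary ordinary point by means of the following theorem.

\begin{thm}[Chai \cite{Chai}]\label{chai}
Let $(A,\Theta)\in\A_n$ be ordinary and let $\ell\neq p$ be a prime. Consider the set of $(B,\Theta_B)\in\A_n$ for which there are an isogeny $\varphi\colon B\to A$ and an integer $m\geq 0$ such that $\varphi^*\Theta$ is algebraically equivalent to $\Theta_B^{\ell^m}$. This set is Zariski dense in $\A_n$.
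\end{thm}

Such an isogeny has degree $\ell^{mn}$. By Lemmas \ref{open} and \ref{product}, the set $U_{N,3}$ is open and non-empty, so we may take $(B,\Theta_B)\in U_{N,3}$. This gives the following.

\begin{cor}\label{cover}
Let $(A,\Theta)\in\A_n$ be ordinary, let $\ell\neq p$ be a prime, and fix $N$. There is an isogeny $\varphi\colon B\to A$ of $\ell$-power degree such that $(\varphi^*L_1,\ldots,\varphi^*L_c)$ is $N$-good for all line bundles $L_1,\ldots,L_c$ on $A$ of degrees at least $3$.
\end{cor}

\section{Descent along an isogeny}\label{descent}

\subsection{Comparing covers}
We first check that the maps $[N]$ control all \'etale isogenies.

\begin{lem}\label{compare}
Let $\psi\colon B\to A$ be an \'etale isogeny, and suppose that $N$ kills the prime-to-$p$ part of $\ker\psi$. If $Y\subset A$ is smooth and $[N]^{-1}Y$ is ordinary, then $\psi^{-1}Y$ is ordinary.
\end{lem}
\begin{proof}
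Let $G$ be the $p$-part of $\ker\psi$, and factor $\psi$ as $B\to B/G\xrightarrow{\psi'}A$. Since $N$ kills $\ker\psi'$, we have $[N]=\psi'\circ\psi''$ for an isogeny $\psi''\colon A\to B/G$ of degree prime to $p$. By Lemma \ref{etale}(1), the variety $\psi'^{-1}Y$ is ordinary. By Lemma \ref{etale}(2), so is $\psi^{-1}Y$.
\end{proof}

\subsection{Smoothing a norm}
We now come to the main step.

\begin{prop}\label{norm}
Let $A$ be an abelian variety with an ample line bundle $H$, and let $\pi\colon B\to A$ be an isogeny of prime degree $\ell\neq p$. Let $c\geq 1$ and $d\geq 3$. Suppose that every tuple of more than $c$ line bundles on $A$ of degrees at least $d$ is $N\ell$-good.

Let $L_1,\ldots,L_c$ be line bundles on $A$ of degrees at least $d$. If $(\pi^*L_1,\ldots,\pi^*L_c)$ is $N$-good on $B$, then $(L_1^\ell,\ldots,L_c^\ell)$ is $N$-good on $A$.
\end{prop}

\begin{proof}
The kernel of $\pi\circ[N]$ is killed by $N\ell$. By Lemma \ref{compare}, our hypothesis therefore has the following consequence.
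\begin{itemize}
\item[$(*)$] Given more than $c$ line bundles on $A$ of degrees at least $d$, the pullback to $B$ of a general tuple of their sections is $N$-ordinary.
\end{itemize}

We will descend the equations one at a time. Set
\[V_i=H^0(B,\pi^*L_i)\qquad\text{and}\qquad V_i'=\pi^*H^0(A,L_i^\ell)\subset H^0(B,\pi^*L_i^\ell).\]
We claim that for each $0\leq j\leq c$, the space
\begin{equation}\label{mixed}
V_1'\times\cdots\times V_j'\times V_{j+1}\times\cdots\times V_c
\end{equation}
contains an $N$-ordinary tuple. For $j=0$ this holds by assumption.

Let $j\geq 1$, and suppose the claim is known for $j-1$. Write $L=L_j$, and let
\[\Gamma=V_1'\times\cdots\times V_{j-1}'\times V_{j+1}\times\cdots\times V_c\]
be the space of the other $c-1$ equations. Each factor of $\Gamma$ contains the pullbacks of all sections of a line bundle on $A$ of degree at least $d$. Let $\tau$ be translation by a generator of $\ker\pi$. It acts naturally on $V_j$. For $f\in V_j$ and $a\in\zz/\ell$, put $f_a=(\tau^a)^*f$, and for $I\subset\zz/\ell$, put $f_I=(f_a)_{a\in I}$. The product $\prod_a f_a$ is invariant under $\tau$, so it lies in $V_j'$.

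Consider the following conditions on a triple $(g,f,h)\in\Gamma\times V_j\times V_j'$.
\begin{enumerate}
\item[(a)] The schemes $Z(g)$ and $Z(g,h)$ are empty or smooth of the expected dimension.
\item[(b)] For each $a\in\zz/\ell$, the tuple $(g,f_a)$ is $N$-ordinary.
\item[(c)] For each $I$ with $|I|\geq 2$, the tuple $(g,f_I)$ is $N$-ordinary.
\item[(d)] For each $I$ with $|I|\geq 1$, the tuple $(g,f_I,h)$ is $N$-ordinary.
\end{enumerate}
These are finitely many open conditions on a vector space. To show that they hold simultaneously, it suffices to satisfy each one separately, for one $a$ or one $I$ at a time.

For (a), take $g$ and $h$ to be pullbacks of general sections on $A$, and use Bertini's theorem and the fact that $\pi$ is \'etale. For (b), note that $f\mapsto f_a$ is an automorphism of $V_j$, so this is the claim for $j-1$.

For (c) and (d), fix a primitive $\ell$-th root of unity $\zeta\in k$. We have $\pi_*\O_B=\bigoplus_{b=0}^{\ell-1}\eta_b$, where $\tau^*$ acts on the line bundle $\eta_b$ by $\zeta^b$. Each $\eta_b$ is torsion, so it lies in $\Pic^0(A)$, and $L\otimes\eta_b$ has the same degree as $L$. The decomposition of $V_j$ into eigenspaces is
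\[V_j=\bigoplus_{b=0}^{\ell-1}H^0(A,L\otimes\eta_b).\]
The natural map $\pi^*\eta_b\to\O_B$ is an isomorphism. Hence the zero scheme on $B$ of an element of the $b$-th summand is the preimage of its zero scheme on $A$.

Now fix $I$, let $r=|I|$, and take $f$ of the special form
\[f=u_0+u_1+\cdots+u_{r-1},\qquad u_b\in H^0(A,L\otimes\eta_b).\]
Then $f_a=\sum_{b=0}^{r-1}\zeta^{ab}u_b$. The matrix $(\zeta^{ab})_{a\in I,\,0\leq b<r}$ is a Vandermonde matrix in the distinct elements $\zeta^a$, so it is invertible. We obtain an equality of subschemes of $B$,
\begin{equation}\label{vandermonde}
Z(f_I)=Z(u_0,\ldots,u_{r-1}).
\end{equation}
Choose the $u_b$ general, and take $g$ and $h$ to be pullbacks of general sections on $A$. The tuples $(g,u_0,\ldots,u_{r-1})$ and $(g,u_0,\ldots,u_{r-1},h)$ have lengths $c-1+r$ and $c+r$. By $(*)$, the first is $N$-ordinary if $r\geq 2$, and the second is $N$-ordinary if $r\geq 1$. In view of \eqref{vandermonde}, this gives (c) and (d) for the chosen $I$.

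Choose $(g,f,h)$ satisfying (a)--(d). These conditions are the hypotheses of Lemma \ref{pencil} for the pullbacks of the sections $f_a$ and $h$ to $W=[N]^{-1}Z(g)$. Hence
\[\Big(g,\ \prod_{a\in\zz/\ell}f_a-th\Big)\in\Gamma\times V_j'\]
is $N$-ordinary for general $t$. This proves the claim for $j$.

Taking $j=c$ in \eqref{mixed}, we find sections of $L_1^\ell,\ldots,L_c^\ell$ whose zero scheme $Y\subset A$ is empty or smooth of codimension $c$, and for which
\[[N]^{-1}\pi^{-1}Y=\pi^{-1}[N]^{-1}Y\]
is ordinary. By Lemma \ref{etale}(1), the variety $[N]^{-1}Y$ is ordinary.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Two reductions}
The first reduction passes from arbitrary polarizations to principal ones.

\begin{lem}\label{principal}
Let $A$ be an ordinary abelian variety with an ample line bundle $H$. There is an \'etale isogeny $\psi\colon A\to A_0$ of degree $\chi(H)$ and a line bundle $\Theta$ defining a principal polarization on $A_0$ such that $H\cong\psi^*\Theta$. Every line bundle of degree $d$ on $(A,H)$ is the pullback of a line bundle of degree $d$ on $(A_0,\Theta)$.
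\end{lem}
\begin{proof}
The kernel $K(H)$ of the polarization has order $\chi(H)^2$ and carries a non-degenerate alternating pairing. The line bundle $H$ descends to the quotient by any isotropic subgroup scheme \cite[\S 23]{Mumford}.

Since $A$ is ordinary, the $p$-part of $K(H)$ is the product of an \'etale group $G_p$ and a group of multiplicative type. By self-duality, these have the same order. The pairing is trivial on $G_p$, because $k^\times$ has no $p$-torsion. Let $G$ be the product of $G_p$ with a maximal isotropic subgroup of the prime-to-$p$ part of $K(H)$. Then $G$ is \'etale and isotropic of order $\chi(H)$, so $H$ descends to a line bundle $\Theta$ on $A_0=A/G$ with $\chi(\Theta)=1$. The last assertion holds because $\psi^*\colon\Pic^0(A_0)\to\Pic^0(A)$ is surjective.
\end{proof}

The second reduction removes the divisibility conditions introduced by Proposition \ref{norm}. Call a subset $\Sigma\subset\zz_{>0}^c$ \emph{additive} if, whenever two of its elements agree outside one coordinate, it also contains the tuple obtained by adding their entries in that coordinate and keeping the others. The two elements may be equal.

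\begin{lem}\label{semigroup}
Let $\Sigma\subset\zz_{>0}^c$ be additive. Suppose that for every $R\geq 1$ there is an integer $q$ prime to $R$ with $(q,\ldots,q)\in\Sigma$. Then $\Sigma\supset\zz_{\geq e}^c$ for some $e$.
\end{lem}
\begin{proof}
We show by induction on $j$ that for every $R$ there are $e$ and $q$, with $q$ prime to $R$, such that
\[\zz_{\geq e}^{\,j}\times(q\zz_{>0})^{c-j}\subset\Sigma.\]
For $j=0$, this follows from the hypothesis and additivity. Suppose it holds for some $j<c$. Choose $(e',q')$ for $R$, and then $(e'',q'')$ for $Rq'$. Fix the first $j$ coordinates to be at least $\max(e',e'')$, and the last $c-j-1$ to be positive multiples of $q'q''$. The resulting tuple lies in $\Sigma$ whenever the remaining coordinate is a positive multiple of $q'$ or of $q''$. As $q'$ and $q''$ are coprime, every integer greater than $q'q''$ is a sum of two such multiples. Thus the statement holds for $j+1$, with $q=q'q''$ and $e=\max(e',e'',q'q''+1)$. The case $j=c$ is the lemma.
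\end{proof}

\subsection{Induction on the codimension}

\begin{prop}\label{induction}
Let $A$ be an ordinary abelian variety with an ample line bundle $H$. For every $N$, there is an integer $d$ such that $(A,H)$ is $(N,d)$-good.
\end{prop}
\begin{proof}
Fix $n$, and consider the following statement for $c\geq 1$.
\begin{itemize}
\item[$S(c)$:] For every ordinary $(A,H)$ of dimension $n$ and every $N$, all $c$-tuples of line bundles of sufficiently large degrees are $N$-good.
\end{itemize}
For $c\geq n$, this holds as soon as the degrees are at least $3$. It therefore suffices to prove $S(c)$ for $1\leq c<n$, assuming $S(c')$ for all $c'>c$.

We first reduce to principal polarizations. Take $\psi\colon A\to A_0$ as in Lemma \ref{principal}, and let $N'$ be the prime-to-$p$ part of the degree of $\psi\circ[N]$. By Lemma \ref{compare}, the pullback of an $N'$-good tuple on $A_0$ is $N$-good on $A$. So we may assume that $H=\Theta$ is principal.

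By induction, there is $d\geq 3$ such that every tuple of more than $c$ line bundles on $A$ of degrees at least $d$ is $N$-good. Let $\Sigma\subset\zz_{\geq d}^c$ be the set of $(d_1,\ldots,d_c)$ such that \emph{every} tuple of line bundles on $A$ with these degrees is $N$-good. By Lemma \ref{add}, the set $\Sigma$ is additive. In view of Lemma \ref{semigroup}, it is enough to show that for every prime $\ell\neq p$, there is a power $q$ of $\ell$ with $(q,\ldots,q)\in\Sigma$.

Let $\varphi\colon B\to A$ be the isogeny of Corollary \ref{cover}, and factor it into isogenies of degree $\ell$:
\[B=B_s\longrightarrow B_{s-1}\longrightarrow\cdots\longrightarrow B_0=A.\]
Each $B_i$ is ordinary. Let $\varphi_i\colon B_i\to A$ be the composite map, and measure degrees on $B_i$ using $\varphi_i^*\Theta$. Apply the induction hypothesis to the finitely many pairs $(B_i,\varphi_i^*\Theta)$, with $N\ell$ in place of $N$. We obtain a power $\ell^a\geq d$ such that, on each $B_i$, every tuple of more than $c$ line bundles of degrees at least $\ell^a$ is $N\ell$-good.

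Now let $L_1,\ldots,L_c$ be any line bundles of degree $\ell^a$ on $A$. By the choice of $\varphi$, their pullbacks to $B_s$ form an $N$-good tuple. Applying Proposition \ref{norm} to each isogeny in turn, we find that
\[\big(\varphi_i^*L_1^{\ell^{s-i}},\ldots,\varphi_i^*L_c^{\ell^{s-i}}\big)\]
is $N$-good on $B_i$ for $i=s,s-1,\ldots,0$. Every line bundle of degree $q=\ell^{a+s}$ on $A$ is the $\ell^s$-th power of a line bundle of degree $\ell^a$. The case $i=0$ therefore gives $(q,\ldots,q)\in\Sigma$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be the prime-to-$p$ part of $\chi(H)\deg\nu$. By Lemma \ref{open}, the sets
\[U_{N,3}\subset U_{N,4}\subset U_{N,5}\subset\cdots\]
form an ascending chain of open subsets of the noetherian space $\A_n$. The chain stabilizes at some $U_{N,d_0}$, where $d_0$ depends only on $k$, $n$ and $N$. By Proposition \ref{induction}, the set $U_{N,d_0}$ contains every ordinary point.

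Take $\psi\colon A\to A_0$ as in Lemma \ref{principal}. If $L_1,\ldots,L_c$ have degrees at least $d_0$, then they are pulled back from an $N$-good tuple on $A_0$. Let $Y_0\subset A_0$ be the zero scheme of an $N$-ordinary tuple of sections. The prime-to-$p$ parts of $\ker\psi$ and $\ker(\psi\circ\nu)$ are killed by $N$. By Lemma \ref{compare}, both $Y=\psi^{-1}Y_0$ and $\nu^{-1}Y$ are ordinary. Thus one smooth complete intersection of members of $|L_1|,\ldots,|L_c|$ has the required properties. By Theorem \ref{facts}(1), so does a general one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
One direction follows from Theorem \ref{main}. Conversely, let $Y\subset A$ be a smooth ample divisor that is ordinary. The exact sequence
\[0\longrightarrow\O_Y\longrightarrow F_*\O_Y\longrightarrow B^1_Y\longrightarrow 0\]
shows that Frobenius is bijective on $H^1(Y,\O_Y)$. Since $\dim A\geq 2$, we have $H^1(A,\O_A(-Y))=0$ by \cite[\S 16]{Mumford}, so $H^1(A,\O_A)$ injects into $H^1(Y,\O_Y)$. Hence Frobenius is injective on $H^1(A,\O_A)$, and $A$ is ordinary.
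\end{proof}

\end{document}
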